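# A short proof that the Arens–Michael envelope of a solvable Lie algebra is a homological epimorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite-dimensional complex Lie algebra $\mathfrak g$, the Arens–Michael envelope $U(\mathfrak g)\to\widehat U(\mathfrak g)$ is a homological epimorphism if and only if $\mathfrak g$ is solvable. Necessity is due to Pirkovskii and sufficiency to Aristov. We prove both directions from textbook results, without describing $\widehat U(\mathfrak g)$. The main step is to find a one-dimensional ideal $\mathbb Cz$ for which Taylor's formula gives a continuous operator of division by $z$. Sufficiency then follows by induction on $\dim\mathfrak g$.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex Lie algebra and $U=U(\mathfrak g)$ its enveloping algebra. The *Arens–Michael envelope* $B=\widehat U(\mathfrak g)$ is the Hausdorff completion of $U$ with respect to all submultiplicative seminorms.

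A complex of locally convex spaces *splits* if it has a continuous linear contracting homotopy. Give $U$ its finest locally convex topology. The map $U\to B$ has dense range, so it is an epimorphism. It is a *homological epimorphism* if the functor $B\mathbin{\widehat\otimes}_U(-)\mathbin{\widehat\otimes}_UB$ takes some (equivalently, every) split projective bimodule resolution $0\leftarrow U\leftarrow P_\bullet$ to a split complex. This is the definition used in [A4].

**Theorem (Pirkovskii, Aristov).** *The map $U(\mathfrak g)\to\widehat U(\mathfrak g)$ is a homological epimorphism if and only if $\mathfrak g$ is solvable.*

### Previous work

Taylor [T] settled the abelian and semisimple cases, and Pirkovskii [P2] proved necessity. Sufficiency was proved for classes of nilpotent algebras by Dosiev [Do1, Do2] and Pirkovskii [P1], for the two-dimensional non-abelian algebra by Pirkovskii [P3], and for all nilpotent algebras by Aristov [A1].

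The general solvable case is due to Aristov [A4]. His proof has two parts.

1. The algebra $\widehat U(\mathfrak g)$ is decomposed into an iterated analytic smash product [A3]. This rests on the asymptotics of length functions on complex Lie groups and on holomorphic functions of exponential type [A1, A2].
2. The homological property is carried through the smash products. This uses a unique extension property for derivations and Pirkovskii's theory of relative homological epimorphisms and relatively quasi-free algebras [P3].

The later paper [A5] treats algebras of analytic functionals and other completions, building on [A3] and [A4]. I know of no other approach to the general solvable case.

### What is new

The contribution of this note is the proof. We replace both parts above by a direct proof of the following statement.

**Proposition (division).** *If $\mathfrak g\ne0$ is solvable, there are a one-dimensional ideal $\mathbb Cz\subset\mathfrak g$ and a continuous linear map $\sigma:B\to B$ such that $\sigma(bz)=b$ for all $b\in B$.*

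In §3 we use $\sigma$ to lift a contracting homotopy from $\mathfrak g/\mathbb Cz$ to $\mathfrak g$. The induction thus runs over quotients, whereas that of [A4] runs over subalgebras. Arens–Michael envelopes pass to quotients, so no other completion appears, and only the powers of one element have to be estimated at each step. In §4 we write $\sigma$ as an explicit series. In §5 we prove necessity.

Beyond basic complex and functional analysis, sufficiency uses only the theorems of Poincaré–Birkhoff–Witt (PBW), Lie, Engel and Ado, and the Chevalley–Eilenberg resolution. Necessity uses the Levi decomposition and Weyl's unitary trick. No result of the research papers cited above is assumed.

## 2. Preliminaries

### The topology

Fix a basis of $\mathfrak g$. A *word of length $N$* is a product of $N$ basis vectors in $U$; the word of length $0$ is $1$. For $r=1,2,\dots$ put
$$
\|u\|_r=\inf\Big\{\sum_i|c_i|\,r^{N_i}\;:\;u=\sum_ic_iw_i,\ \ w_i\text{ a word of length }N_i\Big\},
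$$
where the sums are finite. These seminorms are submultiplicative, and $\|1\|_r\le1$. If a seminorm $p$ and a positive integer $C$ satisfy
$$
p(w)\le C^{N+1}\quad\text{for all $N$ and all words $w$ of length $N$},\tag{1}
$$
then $p\le C\|\cdot\|_C$. Every submultiplicative seminorm satisfies (1) for some $C$. Hence the seminorms $\|\cdot\|_r$ define $B$, which is a Fréchet algebra.

Except in Lemma 1, continuity on $U$ refers to these seminorms. We use the same symbol for an element of $U$ and for its image in $B$.

Let $\Delta,\varepsilon,S$ be the coproduct, counit and antipode of $U$. For a word $w$ of length $N$,
$$
\Delta w=\sum_{J\subset\{1,\dots,N\}}w_{J^c}\otimes w_J,\tag{2}
$$
where $w_J$ is the subword in the positions $J$. Also, $Sw$ is the reversed word multiplied by $(-1)^N$. By the criterion (1), these operations extend continuously to $\Delta:B\to B\mathbin{\widehat\otimes}B$, $\varepsilon:B\to\mathbb C$ and $S:B\to B$.

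Exponential series converge in $B$, and $e^{\operatorname{ad}x}y=e^xye^{-x}$ there for $x,y\in\mathfrak g$. Therefore
$$
\|(e^{\operatorname{ad}x}y)^m\|_r\le e^{2\|x\|_r}\,\|y^m\|_r\qquad(x,y\in\mathfrak g,\ m\ge0).\tag{3}
$$

If $\mathbb Cz$ is an ideal of $\mathfrak g$, then $Uz=zU$ and
$$
\widehat U(\mathfrak g/\mathbb Cz)=B/\overline{Bz}.\tag{4}
$$
Indeed, both sides are complete algebras topologized by submultiplicative seminorms. Among such algebras, both are universal for Lie homomorphisms from $\mathfrak g$ that kill $z$.

### The complex

For a right $\mathfrak g$-module $M$, the Chevalley–Eilenberg complex $C(M)=M\otimes\Lambda^\bullet\mathfrak g$ has the differential
$$
\begin{aligned}
d(v\otimes x_1\wedge\dots\wedge x_p)={}&\sum_i(-1)^{i-1}\,vx_i\otimes x_1\wedge\cdots\widehat{x_i}\cdots\wedge x_p\\
&+\sum_{i<j}(-1)^{i+j}\,v\otimes[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_p .
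\end{aligned}\tag{5}
$$
Let $\mathfrak g$ act on $U$ and $B$ by right multiplication. The complex $C(U)$, augmented by $\varepsilon:U\to\mathbb C$, is exact [CE, Ch. XIII, Theorem 7.1]. Denote the corresponding augmented complex for $B$ by
$$
K(\mathfrak g):\qquad 0\leftarrow\mathbb C\xleftarrow{\ \varepsilon\ }B\leftarrow B\otimes\mathfrak g\leftarrow B\otimes\Lambda^2\mathfrak g\leftarrow\cdots .
$$

The next lemma is Pirkovskii's topological version [P1] of the "inverse process" of Cartan and Eilenberg. We include its proof.

**Lemma 1.** *The map $U\to B$ is a homological epimorphism if and only if $K(\mathfrak g)$ splits.*

*Proof.* Let $H$ be either $B$, or $U$ with its finest locally convex topology. In the second case $H\mathbin{\widehat\otimes}H$ is $U\otimes U$ with its finest locally convex topology, since $U$ has at most countable dimension.

Let $\mathfrak g$ act on $H\mathbin{\widehat\otimes}H$ by $(a\otimes b)\cdot x=ax\otimes b-a\otimes xb$. Let $L(H)$ be the complex $C(H\mathbin{\widehat\otimes}H)$ augmented by the multiplication $\mu:H\mathbin{\widehat\otimes}H\to H$. It is a complex of $H$-bimodules for the outer actions.

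The continuous operator $\Phi(a\otimes b)=\Delta(a)(1\otimes b)$ on $H\mathbin{\widehat\otimes}H$ has the continuous inverse $a\otimes b\mapsto\big((1\otimes S)\Delta a\big)(1\otimes b)$. It satisfies
$$
\Phi(\xi\cdot x)=\Phi(\xi)(x\otimes1),\qquad(\varepsilon\otimes1)\Phi=\mu .
$$
For $H=U$ these assertions follow from the Hopf algebra axioms and $\Delta x=x\otimes1+1\otimes x$. For $H=B$ they follow by density. Thus, as complexes of locally convex spaces,
$$
L(H)\cong\big(\mathbb C\xleftarrow{\ \varepsilon\ }C(H)\big)\mathbin{\widehat\otimes}H .
$$

In particular $L(U)$ is exact. It splits because all linear maps between its terms are continuous. So it is a split free bimodule resolution of $U$.

By density, $B\mathbin{\widehat\otimes}_UB=B$. Hence $B\mathbin{\widehat\otimes}_U(-)\mathbin{\widehat\otimes}_UB$ takes $L(U)$ to $L(B)\cong K(\mathfrak g)\mathbin{\widehat\otimes}B$. This complex splits if $K(\mathfrak g)$ does. Conversely, it contains $K(\mathfrak g)$ as a direct summand, since $B=\mathbb C1\oplus\ker\varepsilon$. ∎

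## 3. Division implies sufficiency

Assume the Proposition. We show by induction on $\dim\mathfrak g$ that $K(\mathfrak g)$ splits for every solvable $\mathfrak g$. For $\mathfrak g=0$ the complex is the identity map of $\mathbb C$.

Let $\mathfrak g\ne0$, and take $z$ and $\sigma$ from the Proposition. The subspace $Bz$ is closed, because it is the fixed-point set of the continuous map $b\mapsto\sigma(b)z$. By (4), the natural chain map
$$
q:K(\mathfrak g)\to K(\mathfrak g/\mathbb Cz)
$$
is an open surjection, and
$$
\ker q=Bz\otimes\Lambda^\bullet\mathfrak g+W,\qquad\text{where }W=B\otimes(z\wedge\Lambda^\bullet\mathfrak g).
$$
Since $[z,\mathfrak g]\subset\mathbb Cz$, formula (5) gives
$$
d(b\otimes z\wedge\omega)\equiv bz\otimes\omega\pmod W.\tag{6}
$$
Hence $\ker q=W+dW$.

Define a continuous map $h$ of degree $+1$ on $K(\mathfrak g)$ by
$$
h(b\otimes\omega)=\sigma(b)\otimes z\wedge\omega,
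$$
with $h=0$ on the augmentation term $\mathbb C$. Then $h=0$ on $W$, and (6) shows that $hd=1$ on $W$. So the chain map $1-dh-hd$ vanishes on $W$. It commutes with $d$, so it also vanishes on $dW$, and hence on $\ker q$. Therefore
$$
1-dh-hd=jq
$$
for a continuous chain map $j:K(\mathfrak g/\mathbb Cz)\to K(\mathfrak g)$.

By induction, $K(\mathfrak g/\mathbb Cz)$ has a continuous contracting homotopy $\bar h$. Then $jq=d(j\bar hq)+(j\bar hq)d$, so $h+j\bar hq$ is a continuous contracting homotopy of $K(\mathfrak g)$. Lemma 1 gives sufficiency. ∎

## 4. Proof of the division proposition

We need a one-dimensional ideal $\mathbb Cz$ such that the powers of $z$ are small, and a linear functional $\varphi:U\to\mathbb C$ such that
$$
\varphi(uz)=\varepsilon(u)\qquad(u\in U).\tag{7}
$$
In each of the next two lemmas, the bound on the powers of $z$ comes from (3).

**Lemma 2.** *Let $\mathfrak g$ be solvable but not nilpotent. There are a one-dimensional ideal $\mathbb Cz$ and a continuous functional $\varphi$ satisfying (7) such that, for each $r$, we have $\|z^m\|_r=0$ for all large $m$.*

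*Proof.* By Engel's theorem, some $\operatorname{ad}x_0$ has a non-zero eigenvalue. After rescaling $x_0$, we have $[x_0,y_0]=y_0$ with $y_0\ne0$. Then $[x_0,y_0^m]=my_0^m$, so $m\|y_0^m\|_r\le2\|x_0\|_r\|y_0^m\|_r$. Hence $y_0$ belongs to
$$
Z=\{y\in\mathfrak g:\ \|y^m\|_r=0\text{ for all $r$ and all }m>2\|x_0\|_r\}.
$$
The set $Z$ is closed and stable under scalar multiplication. By (3), it is stable under every $e^{\operatorname{ad}x}$.

By Lie's theorem there are ideals $0=\mathfrak g_0\subset\dots\subset\mathfrak g_n=\mathfrak g$ with $\dim\mathfrak g_i=i$. Take the least $i$ for which $Z\cap\mathfrak g_i$ contains a non-zero vector, and let $z$ be such a vector. The set $Z\cap(z+\mathfrak g_{i-1})$ is bounded in any norm on $\mathfrak g$. Otherwise, normalizing a sequence that tends to infinity and taking a limit point would give a unit vector in $Z\cap\mathfrak g_{i-1}$.

Given $x\in\mathfrak g$, choose $\alpha\in\mathbb C$ with $[x,z]\in\alpha z+\mathfrak g_{i-1}$. The entire function $s\mapsto e^{-\alpha s}e^{s\operatorname{ad}x}z$ takes its values in $Z\cap(z+\mathfrak g_{i-1})$. By Liouville's theorem it is constant, so $[x,z]=\alpha z$. Thus $\mathbb Cz$ is an ideal.

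By Ado's theorem, $\mathfrak g$ has a faithful representation $\rho$ on a finite-dimensional space $V$. Finite-dimensional representations are continuous on $U$ and $z\in Z$, so $\rho(z)$ is nilpotent. Since $\mathbb Cz$ is an ideal, $\rho(z)V$ is a non-zero submodule. By Lie's theorem it contains a vector $v'=\rho(z)v\ne0$ on which $\mathfrak g$ acts by a character $\chi$. Nilpotency of $\rho(z)$ gives $\chi(z)=0$.

The representation $\pi(x)=\rho(x)-\chi(x)1$ of $\mathfrak g$ therefore satisfies $\pi(z)v=v'$ and $\pi(\mathfrak g)v'=0$. So $\pi(uz)v=\varepsilon(u)v'$ for all $u\in U$. Choose $\lambda\in V^*$ with $\lambda(v')=1$, and put $\varphi(u)=\lambda(\pi(u)v)$. ∎

Write $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{j+1}=[\mathfrak g,\mathfrak g^j]$.

**Lemma 3.** *Suppose that $\mathfrak g^k\ne0=\mathfrak g^{k+1}$. There are a non-zero central element $z\in\mathfrak g$ and a functional $\varphi$ satisfying (7) with the following properties. The functional $\varphi$ vanishes on all words of length greater than $k$, and for each $r$ there is $a>0$ such that*
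$$
\|z^m\|_r\le\frac{a^m}{(m!)^{k-1}}\qquad(m\ge0).\tag{8}
$$

*Proof.* Choose a non-zero bracket $[x_1,[x_2,\dots,[x_{k-1},y]\dots]]$; if $k=1$, this just means $y\ne0$. Consider the polynomial map
$$
P(s_1,\dots,s_{k-1})=e^{s_1\operatorname{ad}x_1}\cdots e^{s_{k-1}\operatorname{ad}x_{k-1}}\,y .
$$
Its homogeneous part of degree $j$ takes values in $\mathfrak g^{j+1}$, so $\deg P\le k-1$. The part of degree $k-1$ is non-zero, because the coefficient of $s_1\cdots s_{k-1}$ is the chosen bracket. Pick $t\in\mathbb C^{k-1}$ at which this part has a non-zero value $z$. Then $z\in\mathfrak g^k$ is central, and
$$
P(st)=s^{k-1}z+(\text{terms of lower degree in }s).
$$
Thus $z^m$ is the coefficient of $s^{(k-1)m}$ in the $U$-valued polynomial $P(st)^m$. By (3),
$$
\|P(st)^m\|_r\le e^{\beta|s|}\,\|y\|_r^m,\qquad\beta=2\sum_i|t_i|\,\|x_i\|_r .
$$
For $m\ge1$, Cauchy's inequality on the circle $|s|=m$ gives
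$$
\|z^m\|_r\le\frac{(e^\beta\|y\|_r)^m}{m^{(k-1)m}}.
$$
This implies (8), since $m^m\ge m!$.

Let $I=\ker\varepsilon\subset U$. We recall Birkhoff's argument [Bi] that $\mathfrak g\cap I^{k+1}=0$. Take an ordered basis of $\mathfrak g$ containing a basis of each $\mathfrak g^j$. Give weight $j$ to its members in $\mathfrak g^j\setminus\mathfrak g^{j+1}$. Since $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j}$, rewriting a product of these vectors in terms of ordered monomials never lowers the total weight. So $I^{k+1}$ lies in the span of the ordered monomials of weight greater than $k$. On the other hand, $\mathfrak g$ lies in the span of those of weight at most $k$. By PBW, $\mathfrak g\cap I^{k+1}=0$.

We may therefore choose $\varphi$ with $\varphi(z)=1$ and $\varphi(I^{k+1})=0$. Since $z\in\mathfrak g^k\subset I^k$, we have $uz-\varepsilon(u)z\in I^{k+1}$, which gives (7). ∎

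**Proof of the Proposition.** Take $z$ and $\varphi$ from Lemma 2 or Lemma 3, and put
$$
D=(1\otimes\varphi)\Delta:U\to U .
$$
From $\Delta(uz)=\Delta(u)(z\otimes1+1\otimes z)$ and (7) we get $D(uz)=(Du)z+u$. By induction,
$$
D^{m+1}(uz)=(D^{m+1}u)z+(m+1)D^mu.\tag{9}
$$
Define
$$
\sigma(u)=\sum_{m\ge0}\frac{(-1)^m}{(m+1)!}\,(D^{m+1}u)\,z^m\qquad(u\in U).\tag{10}
$$
(For $U=\mathbb C[z]$ and $D=d/dz$, this is Taylor's formula for $(u(z)-u(0))/z$.)

*Convergence.* We claim that, for each $r$,
$$
p_r(u)=\sum_{m\ge0}\frac{\|D^{m+1}u\|_r\,\|z^m\|_r}{(m+1)!}
$$
is a finite and continuous seminorm on $U$. In the situation of Lemma 2 this is immediate: $D$ is continuous, and only finitely many of the numbers $\|z^m\|_r$ are non-zero.

In the situation of Lemma 3, let $c$ be the maximum of $|\varphi|$ on the words of length at most $k$. Let $w$ be a word of length $N$, and put $M=c(N+1)^k$. By (2),
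$$
Dw=\sum_{|J|\le k}\varphi(w_J)\,w_{J^c}.
$$
There are at most $(N+1)^k$ terms. So $Dw$ is a combination of words of length at most $N$, and the absolute values of its coefficients sum to at most $M$. The same bound applies to each of these words, so iteration gives $\|D^mw\|_r\le M^mr^N$.

Now use (8) and the inequality $\sum_m(\tau^m/m!)^k\le e^{k\tau}$, valid for $\tau\ge0$:
$$
p_r(w)\le Mr^N\sum_{m\ge0}\frac{(aM)^m}{(m!)^k}\le c\,(N+1)^k\,r^N\exp\!\big(k(ac)^{1/k}(N+1)\big).
$$
This is a bound of the form (1), so the claim holds.

In both cases, therefore, the series (10) converges absolutely in $B$ and $\|\sigma(u)\|_r\le p_r(u)$. Hence $\sigma$ extends to a continuous linear map $B\to B$.

*The division identity.* For $u\in U$ put $u_m=\frac{(-1)^m}{m!}(D^mu)z^m$. Then $u_m\to0$ in $B$, because $u_{m+1}$ is the $m$-th term of (10) multiplied on the right by $-z$. By (9), the $m$-th term of the series for $\sigma(uz)$ is $u_m-u_{m+1}$. Hence $\sigma(uz)=u_0=u$. By density, $\sigma(bz)=b$ for all $b\in B$. ∎

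## 5. Necessity

Suppose that $\mathfrak g$ is not solvable. By Lemma 1, it suffices to show that $K(\mathfrak g)$ is not exact.

The Levi decomposition gives a semisimple algebra $\mathfrak s\ne0$ and homomorphisms $\mathfrak s\to\mathfrak g\to\mathfrak s$ whose composite is the identity. Since $K$ is a functor, $K(\mathfrak s)$ is a direct summand of $K(\mathfrak g)$. So we may assume that $\mathfrak g$ is semisimple, of dimension $n>0$.

Let $\mathfrak k$ be a compact real form of $\mathfrak g$, and let $G$ be the simply connected Lie group with Lie algebra $\mathfrak k$. By Weyl's theorem, $G$ is compact. Write $B=\varprojlim B_r$, where $B_r$ is the Banach algebra obtained by completing $U$ in $\|\cdot\|_r$. Each Lie homomorphism $\mathfrak k\to B_r$ integrates uniquely to a Lie group homomorphism $G\to B_r^\times$ [Bo, Ch. III, §6]. By uniqueness these are compatible. They give a continuous multiplicative map $\theta:G\to B$ with $\theta(\exp x)=e^x$ for $x\in\mathfrak k$. Since $G$ is generated by exponentials, $\varepsilon\circ\theta=1$.

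Put $b=\int_G\theta(g)\,dg$, using normalized Haar measure. Then $\varepsilon(b)=1$, so $b\ne0$. By invariance of the measure, $be^{tx}=b$ for $x\in\mathfrak k$ and $t\in\mathbb R$. Differentiating gives $b\mathfrak k=0$, and hence $b\mathfrak g=0$.

For a basis $x_1,\dots,x_n$ of $\mathfrak g$, formula (5) reads
$$
d(b\otimes x_1\wedge\dots\wedge x_n)=\sum_i(-1)^{i-1}\,b\,(x_i-\operatorname{tr}\operatorname{ad}x_i)\otimes x_1\wedge\cdots\widehat{x_i}\cdots\wedge x_n .
$$
The traces vanish because $\mathfrak g=[\mathfrak g,\mathfrak g]$. So $b\otimes x_1\wedge\dots\wedge x_n$ is a non-zero cycle of top degree, and $K(\mathfrak g)$ is not exact. This completes the proof of the Theorem. ∎

## 6. Sources of the ingredients

The step in §3 is a chain-level form of the usual change of rings for an ideal, as in the Hochschild–Serre spectral sequence. Series like (10) are classical for locally nilpotent derivations; see [Di, §4.7].

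In Lemma 2, the first estimate is Wielandt's commutator argument, and the Liouville argument proves a version of Borel's fixed point theorem. For $k=2$, estimate (8) is the one behind the Kleinecke–Shirokov theorem. The rates of decay in Lemmas 2 and 3 also appear in Aristov's explicit descriptions of $\widehat U(\mathfrak g)$ [A1, A3], which this note neither uses nor reproves.

In §5, the semisimple case is Taylor's result [T], and the use of the Levi decomposition goes back to Pirkovskii [P2].
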